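\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathscr P}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title[Discrepancy of sequences of low complexity]
{On the Erd\H{o}s discrepancy problem for sequences of low complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a sequence of signs. Erd\H{o}s conjectured that
$\max_{dk\le N}|f(d)+f(2d)+\cdots+f(kd)|\gg\log N$. We prove this for every
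morphic sequence, and hence for every automatic one. For all sequences of
polynomial subword complexity, we obtain the lower bound
$\gg\sqrt{\log N}/\log\log N$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A homogeneous arithmetic progression is a set of the form $\{d,2d,\dots,kd\}$.
The discrepancy of a sequence $f:\N\to\{-1,1\}$ on the progressions of this kind
that lie in $[1,N]$ is
\[
\Delta_f(N)=\max_{dk\le N}\bigg|\sum_{j\le k}f(jd)\bigg|.
\]
Erd\H{o}s \cite{Er} asked whether this quantity can stay bounded. The question was
answered by Tao \cite{T1}, who combined a reduction found by the Polymath5 project
with his own work \cite{T2} on correlations of multiplicative functions.

\begin{theorem}[Tao]\label{tao}
For every $f:\N\to\{-1,1\}$, we have $\Delta_f(N)\to\infty$ as $N\to\infty$.
\end{theorem}

Much less is known about the rate of growth. Erd\H{o}s conjectured (see \cite{EG})
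that
\begin{equation}\label{conj}
\Delta_f(N)\gg\log N .
\end{equation}
Tao conjectured that $\sqrt{\log N}$ is the slowest possible rate in the wider
setting of sequences of unit vectors. McNamara \cite{Mc} made Theorem \ref{tao}
quantitative, but the resulting lower bound grows more slowly than $\log\log N$. In
the other direction, the sequence defined by
\begin{equation}\label{bcc}
f(3n-2)=1,\qquad f(3n-1)=-1,\qquad f(3n)=f(n),
\end{equation}
which was studied by Borwein, Choi and Coons \cite{BCC}, has
$\Delta_f(N)\asymp\log N$.

The sequence \eqref{bcc} is produced by iterating the rule
$\epsilon\mapsto(1,-1,\epsilon)$, and it is natural to ask whether a more elaborate
rule could do better. Let $\sigma$ be a morphism that sends each letter of a finite
alphabet to a non-empty word. If $\sigma(a)$ begins with $a$ and has at least two
letters, then the words $\sigma^n(a)$ converge to an infinite word
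$\sigma^\infty(a)$. A sequence of signs is \emph{morphic} if it equals
$\pi(\sigma^\infty(a))$ for such a pair $(\sigma,a)$ and some map $\pi$ from the
alphabet to $\{-1,1\}$. Every automatic sequence is morphic, and allowing erasing
morphisms does not enlarge the class (see \cite[Chapters 6 and 7]{AS}).

Bell, Coons and Hare \cite{BCH} proved that if the partial sums of an automatic
sequence of signs are unbounded, then they are $\gg\log N$ in absolute value
infinitely often. Combining this with Theorem \ref{tao} does not give \eqref{conj},
even for automatic sequences, because Theorem \ref{tao} does not supply a fixed
difference $d$. Indeed, there are sequences of signs whose sums along the multiples
of each fixed $d$ are bounded \cite[Remark 1.14]{T1}. Our main result shows that a
morphic sequence either has logarithmic growth along a fixed difference, or has very
large discrepancy.

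\begin{theorem}\label{morphic}
Let $f:\N\to\{-1,1\}$ be morphic. There is a constant $c=c(f)>0$ such that at least
one of the following holds.
\begin{enumerate}
\item For some fixed $d\in\N$ and all large $N$, we have
\[
\max_{k\le N/d}\bigg|\sum_{j\le k}f(jd)\bigg|\ge c\log N .
\]
\item For all large $N$, we have $\Delta_f(N)\ge N^c$.
\end{enumerate}
In particular, $\Delta_f(N)\gg_f\log N$ for all $N\ge2$.
\end{theorem}

Thus Erd\H{o}s's conjecture holds for all morphic sequences. By \eqref{bcc}, the
order $\log N$ cannot be increased.

A large part of the argument uses only that $f$ contains few different blocks. Let
$\cP_f(\ell)$ be the number of distinct words $f(n+1)\cdots f(n+\ell)$ with $n\ge0$.
This is the \emph{subword complexity} of $f$.

\begin{theorem}\label{general}
Let $f:\N\to\{-1,1\}$, and let $N\ge3$ and $W$ be integers such that
$(\log N)^{2000}\le W\le N^{1/16}$ and $\cP_f(W)\le N^{1/16}$. Then
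\[
\Delta_f(N)\gg\frac{\sqrt{\log W}}{\log\log W},
\]
with an absolute implied constant.
\end{theorem}

\begin{cor}\label{poly}
Let $B\ge1$, and assume that $\log\cP_f(\ell)\ll(\log\ell)^B$ for $\ell\ge2$. Then
\[
\Delta_f(N)\gg_{f,B}\frac{(\log N)^{1/(2B)}}{\log\log N}\qquad(N\ge3).
\]
In particular, $\Delta_f(N)\gg_f\sqrt{\log N}/\log\log N$ whenever $\cP_f$ is
bounded by a polynomial.
\end{cor}

\begin{proof}
We may suppose that $N$ is large. Take
$W=\lfloor\exp\{c(\log N)^{1/B}\}\rfloor$ in Theorem \ref{general}, with $c>0$
small in terms of $f$ and $B$.
\end{proof}

\begin{remark}
The sequences of polynomial complexity include the Sturmian and paperfolding
sequences, the codings of interval exchange maps by intervals, and all sequences of
signs given by generalized polynomials \cite{AK}. For these, Corollary \ref{poly}
reaches the rate conjectured by Tao up to a factor $\log\log N$.
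\end{remark}

\begin{remark}
We do not settle \eqref{conj} for arbitrary sequences. Corollary \ref{poly} also
falls short of \eqref{conj} for sequences of polynomial complexity. The sharp bound
in Theorem \ref{morphic} depends on the self-similarity of morphic sequences.
\end{remark}

\subsection{Notation}
An interval means a set of consecutive integers, and its length is its cardinality.
A \emph{factor} of a sequence is a block of consecutive terms, and $|w|$ is the
length of the word $w$. We write $e(x)=e^{2\pi ix}$, we let $\|x\|$ be the distance
from $x$ to $\Z$, and we put
\[
G_k(\beta)=\sum_{0\le j<k}e(j\beta).
\]
For $\xi\in\Q/\Z$, let $q(\xi)$ be the denominator of $\xi$ in lowest terms, and let
$\cF_z=\{\xi:q(\xi)\le z\}$. The letter $p$ denotes a prime, $\phi$ is Euler's
function and $\tau$ is the divisor function. Once $f$ and $N$ are given, we set
$L=2\Delta_f(N)\ge2$, so that
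\begin{equation}\label{hap}
\bigg|\sum_{n\in I,\ d\mid n}f(n)\bigg|\le L
\qquad\text{for all intervals $I\subset[1,N]$ and all $d\in\N$.}
\end{equation}
Implied constants are absolute in Sections \ref{more}--\ref{general-proof}. From
Section \ref{words} onwards, they may depend on $f$.

\subsection{Overview of the method}
Condition \eqref{hap} concerns only the residue class $0$ of each modulus. However,
if a word has a large sum on the class $r\bmod p$, then it cannot occur in $f$ at
an offset congruent to $-r\bmod p$. When $f$ has few factors, one of them occurs
often, and the large sieve shows that this word has small sums on almost all classes
to almost all prime moduli in a long range. This step plays the role of the entropy
decrement argument of \cite{T2}. A shortage of words is exploited in a related way
in the work on sign patterns of the Liouville function in \cite{MRTTZ}. Roth's
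Fourier argument \cite{Ro} then shows that our word is locally very close to a
periodic function.

To prove Theorem \ref{general}, we restrict this periodic function to the multiples
of a random integer $d$. If the restriction oscillates modulo a power of $p$, then
this contributes to the mean square of the sums along $d/p$, $d/p^2$ and so on, as
it does in \eqref{bcc}. Adding up these contributions gives the lower bound. A
related analysis for multiplicative functions, which originates with Polymath5,
appears in \cite[Section 4]{T1}.

Mean squares cannot yield \eqref{conj}, since the sums of \eqref{bcc} have variance
of order $\log N$. For Theorem \ref{morphic}, we look instead for two factors that
differ only in a short middle block. If such pairs exist with arbitrarily long
common ends, then the discrepancy increases by a fixed amount whenever the scale is
multiplied by a constant. This inductive device comes from Schmidt's theorem on
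irregularities of distribution \cite{Sch} and its treatment by Tijdeman and Wagner
\cite{TW}. If there are no such pairs, then the sequence disagrees with each of its
shifts in many places. This is incompatible with the periodic approximation, unless
the discrepancy is as large as a power of $N$.

\subsection{Outline of the paper}
Section \ref{more} states the approximation theorem on which both of our main
results rest. Section \ref{sums} collects the exponential sum estimates that it
requires, and Section \ref{structure-proof} proves it. Theorem \ref{general} is
deduced in Section \ref{general-proof}. Section \ref{words} contains the facts about
morphic sequences that we need, and the two cases of Theorem \ref{morphic} occupy
Sections \ref{case-a} and \ref{case-b}.

\section{An additional main result}\label{more}

The following theorem says that a sequence with few factors and small discrepancy is
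close to a periodic function on some long interval. We have made no attempt to
optimize the exponents. Given $H$, we define a weight on $\Q/\Z$ by
\[
\nu(0)=\sqrt H\qquad\text{and}\qquad
\nu(\xi)=\min\{q(\xi),\sqrt H\}\quad(\xi\ne0).
\]

\begin{theorem}\label{structure}
There is an absolute constant $H_0$ with the following property. Let
$f:\N\to\{-1,1\}$, let $I\subset[1,N]$ be an interval of length $M$, and let
$H\ge\max\{H_0,L,\log N\}$ be an integer, where $L=2\Delta_f(N)$. Assume that
$H^{1600}\le M^{1/16}$, and that the restriction of $f$ to $I$ has at most
$M^{1/16}$ distinct factors of length $H^{1600}$. Put $z=H^{40}$ and $X=H^{400}$.
Then there are an interval $J\subset I$ of length $X$ and a function
\[
F(n)=\sum_{\xi\in\cF_z}c(\xi)e(n\xi)
\]
such that the following hold.
\begin{enumerate}
\item We have $\sum_{n\in J}|f(n)-F(n)|^2\le X/H^7$.
\item Let $c_d(\xi)=\sum_{\eta\in\cF_z,\ d\eta=\xi}c(\eta)$, so that
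$F(dn)=\sum_\xi c_d(\xi)e(n\xi)$. For every $d\le H$, we have
\[
\sum_\xi|c_d(\xi)|^2\ge\frac34
\qquad\text{and}\qquad
\sum_\xi\nu(\xi)|c_d(\xi)|^2\ll L^2 .
\]
\end{enumerate}
\end{theorem}

\section{Bounds for exponential sums}\label{sums}

In this section and the next one, $H$ is a large integer and
\[
R=H^{10},\quad z=R^4,\quad U=z^4,\quad X=H^{400},\quad P=X^2,\quad W=P^2 .
\]

\begin{lemma}\label{orth}
For every interval $J$ and all complex numbers $a_\xi$, we have
\[
\sum_{n\in J}\bigg|\sum_{\xi\in\cF_z}a_\xi e(n\xi)\bigg|^2
=\big(|J|+O(z^4)\big)\sum_{\xi\in\cF_z}|a_\xi|^2 .
\]
\end{lemma}

\begin{proof}
The set $\cF_z$ has at most $z^2$ elements, which are $z^{-2}$-separated. So the
off-diagonal terms contribute at most $z^2(\sum|a_\xi|)^2\le z^4\sum|a_\xi|^2$.
\end{proof}

Let $\E_p$ denote the average over the primes $p\le P$, with weights proportional to
$\log p$. Let $\mathfrak M\subset\R/\Z$ be the union of the arcs
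$\|\alpha-\xi\|\le z/P$ with $\xi\in\cF_z$. These arcs are disjoint.

\begin{lemma}\label{minor}
If $\alpha\notin\mathfrak M$, then $\E_p|G_R(p\alpha)|^2\ge R/2$.
\end{lemma}

\begin{proof}
Let $1\le h<R$. By Dirichlet's theorem, there is a reduced fraction $a/q$ with
$q\le P/R^3$ and $|h\alpha-a/q|\le R^3/(qP)\le q^{-2}$. We must have $q>R^3$, since
otherwise $\alpha$ would lie on the arc around $a/(hq)$. Vinogradov's estimate
\cite[Chapter 25]{Dav} gives
\[
\E_p\,e(hp\alpha)\ll\big(q^{-1/2}+P^{-1/5}+(q/P)^{1/2}\big)(\log P)^4
\ll R^{-3/2}(\log P)^4 .
\]
Hence $|\E_p\,e(hp\alpha)|\le1/(4R)$. The lemma now follows from the identity
$|G_R(\beta)|^2=R+2\sum_{1\le h<R}(R-h)\cos(2\pi h\beta)$.
\end{proof}

At rational points we need a sharper bound. For this we average over the set $\cU$
of integers in $(U/2,U]$ that have no prime factor $\le z$.

\begin{lemma}\label{rough}
We have $|\cU|\asymp U/\log z$. Moreover, for every $\xi\in\cF_z$,
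\[
\frac1{H|\cU|}\sum_{u\in\cU}\sum_{k\le H}|G_k(u\xi)|^2\gg\nu(\xi).
\]
\end{lemma}

\begin{proof}
Let $q\le z$ and $(a,q)=1$. The class $a\bmod q$ has $\asymp U/q\ge z^3$ members in
$(U/2,U]$. We sift them by the primes $p\le z$ that do not divide $q$. The linear
sieve \cite[Chapter 12]{FI} gives upper and lower bounds of the expected order when
the level is $z^s$ for a fixed $s>2$. Taking $s=5/2$, we find that
\begin{equation}\label{ap}
\#\{u\in\cU:u\equiv a\bmod q\}\asymp\frac{U}{\phi(q)\log z}.
\end{equation}
The case $q=1$ is the first assertion. Next, we have
\begin{equation}\label{fejer}
\frac1H\sum_{k\le H}|G_k(\beta)|^2\gg\min\{H^2,\|\beta\|^{-2}\}.
\end{equation}
Indeed, if $\|\beta\|\le1/H$, then $|G_k(\beta)|\gg k$ for $k\le H/2$. Otherwise
$\sum_{k\le H}\sin^2(\pi k\beta)\ge H/2-1/(4\|\beta\|)\ge H/4$.

Put $q=q(\xi)$. If $q=1$, then the lemma follows from \eqref{fejer}. If
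$2\le q\le H$, then \eqref{ap} shows that $u\xi=1/q$ for a proportion $\gg1/q$ of
the $u\in\cU$, so the average is $\gg q$. Finally, suppose that $q>H$. The number of
positive integers $a\le q/H$ that are coprime to $q$ is at least
\[
\max\Big\{1,\frac{\phi(q)}H-\tau(q)\Big\}\ge\frac{\phi(q)}{2H\tau(q)} .
\]
Thus $\|u\xi\|\le1/H$ for a proportion $\gg1/(H\tau(q))$ of the $u\in\cU$. The
average is then $\gg H/\tau(q)\gg\sqrt H$, because $q\le H^{40}$.
\end{proof}

\section{Proof of Theorem \ref{structure}}\label{structure-proof}

Let $w=w_1\cdots w_W$ be a word of length $W$ that occurs most often in the
restriction of $f$ to $I$, and put $w_i=0$ for $i\notin[1,W]$. We call a class
$r\bmod p$ \emph{bad} if
\[
\bigg|\sum_{i\in I',\ i\equiv r\bmod p}w_i\bigg|>L
\]
for some interval $I'$. Let $b_p$ be the proportion of classes modulo $p$ that are
bad.

\begin{lemma}\label{bad}
We have $\sum_{p\le P}b_p\le P^{1/3}$.
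\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of $n$ such that $(n,n+W]\subset I$ and $f(n+i)=w_i$ for
$1\le i\le W$. By the choice of $w$, we have $|\mathcal A|\ge M^{15/16}/2$. If
$n\in\mathcal A$, then the class $-n\bmod p$ is not bad, by \eqref{hap}. So
$\mathcal A$ misses at least $pb_p$ classes modulo $p$, and the large sieve
\cite{Mo} gives
\[
|\mathcal A|\sum_{q\le\sqrt M}\mu^2(q)\prod_{p\mid q}\frac{b_p}{1-b_p}\le2M .
\]
Let $k=\lfloor(\log M)/(2\log P)\rfloor$. Then $1\le k\le\log N\le H$ and
$P^{2k}\le M\le P^{4k}$. Keeping only the products of $k$ primes up to $P$, we
obtain
\[
\sum_{p_1<\cdots<p_k\le P}b_{p_1}\cdots b_{p_k}\le4M^{1/16}\le4P^{k/4}.
\]
Put $b=\sum_{p\le P}b_p$, and suppose that $b\ge2k$. Since $b_p\le1$, the left side
is at least $b(b-1)\cdots(b-k+1)/k!\ge(b/2k)^k$. In all cases, therefore,
$b\le8kP^{1/4}\le P^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(a)]
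Let $\widehat w(\alpha)=\sum_iw_ie(-i\alpha)$. For $p\le P$, Parseval's identity
gives
\[
\int_0^1|\widehat w(\alpha)|^2|G_R(p\alpha)|^2d\alpha
=\sum_{i\in\Z}\bigg|\sum_{0\le j<R}w_{i+jp}\bigg|^2
\le2WL^2+3b_pWR^2 .
\]
Here we used that only the $i$ in an interval of length $2W$ contribute, and that at
most $3b_pW$ of them lie in bad classes. Lemma \ref{bad} implies that
$\E_p\,b_p\le R^{-2}$. Averaging over $p$ and applying Lemma \ref{minor}, we deduce
that
\begin{equation}\label{minor-mass}
\int_{\alpha\notin\mathfrak M}|\widehat w(\alpha)|^2d\alpha
\ll\frac{WL^2}R\le\frac W{H^8}.
\end{equation}

For $\xi\in\cF_z$ and $n\in\Z$, let
\[
a_\xi(n)=\int_{|\beta|\le z/P}\widehat w(\xi+\beta)e(n\beta)\,d\beta .
\]
By Parseval's identity, \eqref{minor-mass} says that
\[
\sum_{n\in\Z}\bigg|w_n-\sum_\xi a_\xi(n)e(n\xi)\bigg|^2\ll\frac W{H^8}.
\]
The same identity shows that
$\sum_\xi\sum_n|a_\xi(n+h)-a_\xi(n)|^2\ll(zX/P)^2W$ for $1\le h\le X$. Since
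$|\cF_z|\le z^2$ and $z^4X^2/P^2\le H^{-8}$, the Cauchy--Schwarz inequality yields
\[
\sum_{0\le n\le W-X}\ \sum_{1\le h\le X}
\bigg|w_{n+h}-\sum_\xi a_\xi(n)e((n+h)\xi)\bigg|^2\ll\frac{WX}{H^8}.
\]
For some $n$, the inner sum is thus at most $X/H^7$. We fix this $n$ and translate
to an occurrence of $w$ in $I$. The translation multiplies each $a_\xi(n)$ by a root
of unity, and we obtain $J$ and $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}(b)]
Put $E=f-F$ and let $d\le H$. The interval $J$ contains $X/d+O(1)$ multiples of $d$.
We have $|f|=1$ on them, while the sum of $|E|^2$ over them is at most $H^{-6}X/d$.
So Lemma \ref{orth} gives $\sum_\xi|c_d(\xi)|^2=1+O(H^{-3})$, which proves the first
estimate.

Now let $u\in\cU$ and $k\le H$. The integers $m$ such that $du(m+j)\in J$ for
$0\le j<k$ form an interval of length $\asymp X/(dU)\ge H^{239}$. For each of them,
\eqref{hap} implies that
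\[
\bigg|\sum_\xi c_d(\xi)G_k(u\xi)e(mu\xi)\bigg|
\le L+\sum_{0\le j<k}|E(du(m+j))| .
\]
Multiplication by $u$ permutes $\cF_z$, since $u$ has no prime factor $\le z$. We
square, sum over $m$ and apply Lemma \ref{orth}, to find that
\[
\sum_\xi|c_d(\xi)|^2|G_k(u\xi)|^2
\ll L^2+\frac{H^3U}X\sum_{n\in J,\ u\mid n}|E(n)|^2 .
\]
An element of $\cU$ has at most three prime factors, all greater than $z$. Hence an
integer $n\le N$ has at most $(\log N)^3\le H^3$ divisors in $\cU$. By part (a), the
average of the last term over $u\in\cU$ is therefore $\ll(\log z)/H\ll1$. Averaging
over $k$ as well and using Lemma \ref{rough}, we obtain the second estimate.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{general-proof}

Let $W$ be as in Theorem \ref{general}, and put
$H=\lfloor W^{1/1600}\rfloor\ge\log N$. We may assume that $H$ is large, since
$\Delta_f(N)\ge1$. Suppose, for a contradiction, that
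\begin{equation}\label{assume}
L\le\epsilon\,\frac{\sqrt{\log H}}{\log\log H}
\end{equation}
for a small absolute constant $\epsilon>0$. Then Theorem \ref{structure} applies
with $I=[1,N]$.

Let $Q=\lceil CL^2\rceil$, where $C$ is a large absolute constant. Let $T$ be the
least integer with $2^T>2Q$, and put $V_p=\lceil Q/p\rceil$ for $p\le Q$. By
Mertens' estimate, $\sum_{p\le Q}TV_p\log p\ll Q(\log Q)^2$. If $\epsilon$ is small
enough in terms of $C$, then \eqref{assume} gives
\begin{equation}\label{size}
Q\prod_{p\le Q}p^{TV_p}\le\sqrt H .
\end{equation}
For $d\in\N$ and $p\le Q$, define
\[
m_p(d)=\sum_{q(\xi)\le Q,\ p\mid q(\xi)}|c_d(\xi)|^2 .
\]
We have $\nu(\xi)\ge Q$ when $\xi=0$ and when $q(\xi)>Q$. So Theorem
\ref{structure}(b) implies that
\begin{equation}\label{lower}
\sum_{p\le Q}m_p(d)\ge\frac34-O\Big(\frac{L^2}Q\Big)\ge\frac12\qquad(d\le H).
\end{equation}

On the other hand, we claim that
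\begin{equation}\label{upper}
\sum_{p\le Q}p\sum_{0\le v<V_p}m_p(dp^v)\ll L^2\qquad(d\le H).
\end{equation}
Suppose that $p\mid q(\xi)$, $q(\xi)\le Q$ and $v<V_p$. The equation $p^v\eta=\xi$
has $p^v$ solutions in $\Q/\Z$. Each of them has $q(\eta)=p^vq(\xi)$, and hence
$\nu(\eta)=q(\eta)$ by \eqref{size}. By the Cauchy--Schwarz inequality,
\[
|c_{dp^v}(\xi)|^2=\bigg|\sum_{p^v\eta=\xi}c_d(\eta)\bigg|^2
\le\sum_{p^v\eta=\xi}\frac{p^v}{q(\eta)}\,\nu(\eta)|c_d(\eta)|^2 .
\]
A given $\eta$ can appear here only if $p^{v+1}\mid q(\eta)$, and then $\xi$ is
determined by $p$ and $v$. For every $q\in\N$, we have
\[
\sum_{\substack{p,\ v\ge0\\p^{v+1}\mid q}}\frac{p^{v+1}}q
\le\frac2q\sum_{p^a\|q}p^a\le2 .
\]
The left side of \eqref{upper} is thus at most $2\sum_\eta\nu(\eta)|c_d(\eta)|^2$,
and the claim follows from Theorem \ref{structure}(b).

We compare \eqref{lower} and \eqref{upper} at a random integer
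$d=\prod_{p\le Q}p^{v_p}$. The exponents $v_p$ are independent, and $v_p$ takes the
value $j\in\{0,1,\dots,TV_p-1\}$ with probability proportional to $2^{j/V_p}$. We
always have $d\le H$, by \eqref{size}. The probability that $v_p<V_p$ equals
$1/(2^T-1)\le1/(2Q)$. Therefore, with probability at least $1/2$, we have
$v_p\ge V_p$ for every $p\le Q$, and \eqref{lower} gives
\[
\sum_{p\le Q}\E\big[1_{v_p\ge V_p}\,m_p(d)\big]\ge\frac14 .
\]
If $0\le v<V_p\le j<TV_p$, then the value $j-v$ is at least half as likely as the
value $j$. Consequently $\E[1_{v_p\ge V_p}m_p(d)]\le2\,\E[m_p(dp^v)]$. We average
this over $0\le v<V_p$ and use that $1/V_p\le p/Q$. Together with \eqref{upper},
this yields
\[
\frac14\le\frac2Q\,\E\sum_{p\le Q}p\sum_{0\le v<V_p}m_p(dp^v)
\ll\frac{L^2}Q\le\frac1C .
\]
This is impossible when $C$ is large. So \eqref{assume} is false, and the theorem
follows. \qed

\section{Recurrence properties of morphic sequences}\label{words}

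A sequence is \emph{uniformly recurrent} if each of its factors occurs infinitely
often and with bounded gaps. We first reduce Theorem \ref{morphic} to sequences of
this kind. The separation of bounded and growing letters used below is standard in
the study of morphisms.

\begin{lemma}\label{reduce}
Let $f:\N\to\{-1,1\}$ be morphic. There is a constant $\theta>0$ such that one of
the following holds.
\begin{enumerate}
\item For some fixed $d$ and all large $N$, the sequence $f$ has period $d$ on a
subinterval of $[1,N]$ of length at least $\theta\log N$.
\item There is a non-periodic, uniformly recurrent, morphic sequence $y$ such that,
for all large $N$, the prefix of $y$ of length $\lceil N^\theta\rceil$ occurs in
$f(1)\cdots f(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=\pi(\sigma^\infty(a))$, where every letter occurs in $\sigma^\infty(a)$.
There is a constant $C>1$ such that, for all letters $b$ and all $n\ge1$, the word
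$\sigma^n(b)$ occurs among the first $C^n$ letters of $\sigma^\infty(a)$. It is thus
enough to find in the words $\pi(\sigma^n(b))$ either a block of fixed period and
length $\gg n$, or an exponentially long prefix of a suitable $y$.

Call a letter $b$ \emph{bounded} if $|\sigma^n(b)|$ is bounded, and \emph{growing}
otherwise. For a growing letter $b$, let $\lambda(b)$ and $\rho(b)$ be the first and
the last growing letters of $\sigma(b)$. Every element of a finite semigroup has an
idempotent power. After replacing $\sigma$ by a power, we may therefore assume that:
\begin{itemize}
\item $\sigma(b)$ and $\sigma^2(b)$ contain the same letters, for every $b$;
\item $\sigma^2(b)=\sigma(b)$ for every bounded $b$;
\item $\lambda\circ\lambda=\lambda$ and $\rho\circ\rho=\rho$.
\end{itemize}

Suppose that $b$ is growing and that $\sigma(b)$ ends with $bw$, where $w$ is a
non-empty word of bounded letters. Then $\sigma^n(b)$ ends with $n-1$ copies of
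$\sigma(w)$, and (a) holds. The same is true if $\sigma(b)$ begins with $wb$. We may
assume that neither situation occurs.

For every growing $b$, the word $\sigma(\rho(b))$ now ends with $\rho(b)$, and
$\sigma(\lambda(b))$ begins with $\lambda(b)$. Hence the runs of bounded letters at
the two ends of $\sigma^n(b)$ have length $O(1)$. It follows that all runs of
bounded letters in these words have length $O(1)$. Indeed, given a run of length at
least $2$, choose $m$ minimal such that it occurs in some $\sigma^m(b')$. This word
is a product of $O(1)$ blocks $\sigma^{m-1}(b'')$, and the run lies in no single
block. So it meets each block in a run of bounded letters at one end of that block,
and every such run has length $O(1)$.

Choose a growing letter $b_0$ for which the set $\mathcal C$ of growing letters in
$\sigma(b_0)$ is as small as possible. For $b\in\mathcal C$, the growing letters of
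$\sigma(b)$ lie in $\mathcal C$, so they make up all of $\mathcal C$. Let
$a_0=\lambda(b_0)\in\mathcal C$. The word $\sigma(a_0)$ begins with $a_0$, so
$x=\sigma^\infty(a_0)$ exists. Letters of $\mathcal C$ occur in $x$ with bounded
gaps. Since $x=\sigma^{n+1}(x)$, the same holds for the word $\sigma^n(a_0)$. Thus
$x$ is uniformly recurrent. In particular, $a_0$ occurs twice in some
$\sigma^m(a_0)$, and so $|\sigma^n(a_0)|$ grows exponentially. If $y=\pi(x)$ is
periodic, then (a) holds. Otherwise (b) holds.
\end{proof}

In case (a) of Lemma \ref{reduce}, the sequence $f$ is constant on the multiples of
$d$ in an interval of length $\gg\log N$, which gives Theorem \ref{morphic}(a).
\emph{For the rest of the paper, we assume that case (b) holds, and we fix $y$.}

Let $w$ be a non-empty prefix of $y$, and cut $y$ immediately before each occurrence
of $w$. The pieces are the \emph{return words} of $w$. We label the distinct return
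words $1,2,\dots$ in order of first appearance. The sequence $y_w$ of labels of the
successive pieces is the \emph{derived sequence}, and we write $\Theta_w$ for the
morphism that replaces each label by its return word. Thus $\Theta_w(y_w)=y$.

Durand \cite{Du2} proved that a uniformly recurrent morphic sequence can be written
as $\pi(\sigma^\infty(a))$ with $\sigma$ primitive. For non-periodic sequences of
this form, parts (a) and (b) of the next lemma are in \cite{DHS}, and part (c) is
the main theorem of \cite{Du1}.

\begin{lemma}\label{durand}
There is an integer $K\ge2$ such that the following hold.
\begin{enumerate}
\item Every factor of $y$ of length $\ell$ occurs in every factor of length $K\ell$.
In particular, $\cP_y(\ell)\le K\ell$.
\item The distance between consecutive occurrences of a factor of length $\ell$ lies
between $\ell/K$ and $K\ell$.
\item There are only finitely many distinct derived sequences $y_w$.
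\end{enumerate}
\end{lemma}

\begin{lemma}\label{primes}
There is a finite non-empty set $S$ of primes such that, for every $p\notin S$,
every non-empty prefix of $y$ has a return word whose length is not divisible
by $p$.
\end{lemma}

\begin{proof}
Write $y=\pi(\sigma^\infty(a))$ with $\sigma$ primitive, and let $va$ be a prefix of
$\sigma^\infty(a)$ with $v$ non-empty. The prefix $\pi(\sigma^n(a))$ of $y$ occurs
again at distance $r_n=|\sigma^n(v)|$. So, if $p$ divides the lengths of all return
words of some prefix, then $p\mid r_n$ for all large $n$.

Write the characteristic polynomial of the incidence matrix of $\sigma$ as
$t^hg(t)$ with $g(0)\ne0$. By the Cayley--Hamilton theorem, $g(0)r_n$ is an integer
combination of $r_{n+1},\dots,r_{n+\deg g}$ for every $n\ge h$. If $p\nmid g(0)$,
descending induction gives $p\mid r_h$. We may thus take $S$ to be the set of prime
divisors of $2g(0)r_h$.
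\end{proof}

By a \emph{bubble of order $T$}, we mean a pair of factors $avb$ and $av'b$ of $y$,
where $a,b,v,v'$ are words such that
\[
v\ne v',\qquad|v|=|v'|,\qquad\min\{|a|,|b|\}\ge T|v| .
\]
The remaining argument splits according to whether bubbles of every order exist.

\section{Proof of Theorem \ref{morphic}: the case when there are bubbles of every
order}\label{case-a}

We first show that the middle words of the bubbles can be kept fixed.

\begin{lemma}\label{fixed}
Assume that $y$ has bubbles of every order. Then there are distinct words $v,v'$ of
the same length with the following property. For every $\ell$, there are words $a,b$
of length $\ell$ such that $avb$ and $av'b$ are both factors of $y$.
\end{lemma}

\begin{proof}
Take a bubble $avb$, $av'b$ of order $T\ge K$, and let $w$ be the prefix of $y$ of
length $|v|$. By Lemma \ref{durand}(a), each of $a$ and $b$ contains at least
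$\lfloor T/K\rfloor$ occurrences of $w$. Let $i_1$ and $i_2$ be the starting
positions in $avb$ of the first and last occurrences that lie inside $a$. Define
$i_3$ and $i_4$ in the same way for $b$. Then $i_3-i_2\le(2K+1)|v|$.

In both words of the bubble, the block in positions $[i_1,i_4)$ splits into return
words of $w$. The two splittings agree on $[i_1,i_2)$ and on $[i_3,i_4)$. We obtain
factors $\mathbf{avb}$ and $\mathbf{av'b}$ of $y_w$ such that
\[
|\mathbf a|,|\mathbf b|\ge\lfloor T/K\rfloor-1
\qquad\text{and}\qquad
|\mathbf v|,|\mathbf v'|\le K(2K+1),
\]
the last bound coming from Lemma \ref{durand}(b). Moreover, $\Theta_w(\mathbf v)$
and $\Theta_w(\mathbf v')$ are distinct words of length $i_3-i_2$.

By Lemma \ref{durand}(c), there are finitely many possible triples
$(y_w,\mathbf v,\mathbf v')$. One of them arises for arbitrarily large $T$. Fix one
bubble that produces this triple, and let $w_0$ be its associated prefix. All the
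words $\mathbf{avb}$ and $\mathbf{av'b}$ attached to this triple are factors of
$y_{w_0}$, so their images under $\Theta_{w_0}$ are factors of $y$. The lemma
therefore holds with the words $\Theta_{w_0}(\mathbf v)$ and
$\Theta_{w_0}(\mathbf v')$.
\end{proof}

Fix $v$ and $v'$ as in Lemma \ref{fixed}, and fix a prime $d>|v|$ with $d\notin S$.

\begin{lemma}\label{classes}
There is an integer $K_1$ such that, for every non-empty factor $w$ of $y$, each
factor of length $K_1|w|$ contains occurrences of $w$ starting in all residue
classes modulo $d$.
\end{lemma}

\begin{proof}
The word $w$ occurs in the prefix of length $K|w|$. By Lemmas \ref{durand}(b) and
\ref{primes}, this prefix has a return word of length $t_1\le K^2|w|$ with
$d\nmid t_1$. So some factor of length at most $2K^2|w|$ contains two occurrences of
$w$ at distance $t_1$. Apply the same argument to this new factor, and continue for
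$d-1$ steps in total. We obtain a factor of length at most $(2K^2)^{d-1}|w|$ in
which $w$ occurs at every point of a translate of
\[
\{0,t_1\}+\cdots+\{0,t_{d-1}\},
\]
where no $t_i$ is divisible by $d$. This set covers $\Z/d\Z$, by the
Cauchy--Davenport theorem. By Lemma \ref{durand}(a), we may take
$K_1=K(2K^2)^{d-1}$.
\end{proof}

We now show that Theorem \ref{morphic}(a) holds with this $d$. For a word $w$ and a
class $r\bmod d$, consider the partial sums
\[
s_j=\sum_{i\le j,\ i\equiv r\bmod d}w_i\qquad(0\le j\le|w|),
\]
and put $\operatorname{osc}(w,r)=\max_js_j-\min_js_j$. Let $\Omega(\ell)$ be the
minimum of $\operatorname{osc}(w,r)$ over all $r$ and all factors $w$ of $y$ of
length $\ell$. The function $\Omega$ is non-decreasing, and we claim that
\begin{equation}\label{step}
\Omega(3K_1\ell)\ge\Omega(\ell)+1\qquad(\ell\ge|v|).
\end{equation}

Take $a$ and $b$ of length $\ell$ as in Lemma \ref{fixed}, and let $r$ be a position
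at which $avb$ and $av'b$ differ. Since $d>|v|$, no other position of the middle
block is congruent to $r$. For the word $avb$, let $A_1\subset\R$ be the convex hull
of the $s_j$ with $j\le\ell$, and let $A_2$ be the convex hull of the $s_j$ with
$j\ge\ell+|v|$. Both segments have length at least $\Omega(\ell)$. Replacing $v$ by
$v'$ leaves $A_1$ unchanged and translates $A_2$ by $\pm2$. Thus, for one of the two
words, say $w$, the midpoints of the two segments are at least $1$ apart. Hence
$\operatorname{osc}(w,r)\ge\Omega(\ell)+1$.

We have $|w|\le3\ell$. By Lemma \ref{classes}, every factor of length $3K_1\ell$
contains a copy of $w$ whose $r$-th letter falls in any prescribed class modulo $d$.
This proves \eqref{step}.

Iterating \eqref{step} gives $\Omega(\ell)\gg\log\ell$ for large $\ell$. Since
$f(1)\cdots f(N)$ contains a factor of $y$ of length $\lceil N^\theta\rceil$, we
conclude that
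\[
2\max_{k\le N/d}\bigg|\sum_{j\le k}f(jd)\bigg|
\ge\Omega(\lceil N^\theta\rceil)\gg\log N
\]
for all large $N$. This completes the proof of Theorem \ref{morphic} in this case.
\qed

\section{Proof of Theorem \ref{morphic}: the case when the orders of bubbles are
bounded}\label{case-b}

Assume now that $y$ has no bubble of order $T$, for some $T\in\N$. We will show that
Theorem \ref{morphic}(b) holds.

\subsection{A preliminary estimate}

\begin{lemma}\label{many}
There is a constant $\kappa\in(0,1)$ such that, for every $r\in\N$, each interval of
$(K+3)r$ positive integers contains at least $r^\kappa/2$ integers $n$ with
$y(n+r)\ne y(n)$.
\end{lemma}

\begin{proof}
Let $B=\{n\in\N:y(n+r)\ne y(n)\}$ and $\Gamma=5T+3$. We show by induction on $j$
that
\begin{equation}\label{cantor}
\#\{m\in B:|m-n|\le\Gamma^j\}\ge2^j\qquad(n\in B,\ n>\Gamma^j).
\end{equation}
This is clear for $j=0$. Let $j\ge1$ and put $h=\Gamma^{j-1}$. There must be some
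$n'\in B$ with $2h<|n'-n|\le(5T+2)h$. Otherwise the blocks of $y$ of radius
$(5T+2)h$ centred at $n$ and at $n+r$ would form a bubble of order $T$, with middle
words of length $4h+1$. The intervals of radius $h$ around $n$ and $n'$ are
disjoint, and both lie within distance $\Gamma^j$ of $n$. Since $n,n'>h$, the
induction hypothesis applies to both of them, and \eqref{cantor} follows.

Every interval of length $Kr+1$ meets $B$. If not, a factor of this length would
occur twice at distance $r$, contrary to Lemma \ref{durand}(b). So an interval of
length $(K+3)r$ contains some $n\in B$ together with all integers within distance
$r$ of $n$. We apply \eqref{cantor} with $\Gamma^j\le r<\Gamma^{j+1}$, and the lemma
follows with $\kappa=\log2/\log\Gamma$.
\end{proof}

\subsection{Completion of the proof}
Let $N$ be large. Let $I\subset[1,N]$ be an interval of length
$M=\lceil N^\theta\rceil$ on which $f$ spells a prefix of $y$, and put
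$H=\lfloor M^{1/30000}\rfloor$. If $L>H$, then $\Delta_f(N)$ already exceeds a fixed
power of $N$, so we assume that $L\le H$. Since $KH^{1600}\le M^{1/16}$, Lemma
\ref{durand}(a) allows us to apply Theorem \ref{structure}. Let $J$, $X$ and $F$ be
as in that theorem, and put $Y=\sqrt H$.

We first discard the frequencies of $F$ whose denominators involve primes outside
$S$. Let $\xi$ be such that $q(\xi)\le Y$ and $q(\xi)$ has a prime factor
$p\notin S$. Let $w$ be the prefix of $y$ of length $\lfloor X/(K^2+K)\rfloor$. By
Lemma \ref{primes}, it has a return word of length $t$ with $p\nmid t$. This return
word followed by $w$ is a factor of length at most $(K+1)|w|$, so it occurs in the
restriction of $f$ to $J$. Hence $f(n+t)=f(n)$ on an interval $J'$ of length
$|w|\asymp X$ such that $J'$ and $J'+t$ both lie in $J$. Lemma \ref{orth} and
Theorem \ref{structure}(a) give
\[
|c(\xi)|^2|e(t\xi)-1|^2\ll\frac1X\sum_{n\in J'}|F(n+t)-F(n)|^2\ll\frac1{H^7}.
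\]
Since $|e(t\xi)-1|\ge1/Y$, we find that $|c(\xi)|^2\ll H^{-6}$. There are at most
$H$ such frequencies. In addition, $\sum_{q(\xi)>Y}|c(\xi)|^2\ll L^2/Y$, by Theorem
\ref{structure}(b) with $d=1$. Let $F_S$ be the part of $F$ formed by the
frequencies $\xi$ for which $q(\xi)\le Y$ and all prime factors of $q(\xi)$ lie in
$S$. Another application of Lemma \ref{orth} shows that
\begin{equation}\label{smooth}
\sum_{n\in J}|f(n)-F_S(n)|^2\ll\frac{XL^2}Y .
\end{equation}

Next, we find a difference operator of bounded order that annihilates $F_S$. For
$p\in S$, let $B_p$ be the largest power of $p$ not exceeding $Y^{\kappa/|S|}$. As
$N$ is large, $B_p\ge Y^{\kappa/(2|S|)}$. Let $q$ be a denominator occurring in
$F_S$, and round the $p$-part of $q$ up to a power of $B_p$ for each $p\in S$. This
shows that $q$ divides an integer $\prod_{p\in S}B_p^{e_p}\le Y^{1+\kappa}$. The
number $m$ of such integers is $O(1)$. Put $\ell=\lceil Y^{1+\kappa}\rceil$, and
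choose for each of them a multiple in $[\ell,2\ell]$. Call these multiples
$Q_1,\dots,Q_m$, and define
\[
\nabla g(n)=\sum_{A\subset\{1,\dots,m\}}(-1)^{|A|}g(n-Q_A),
\qquad\text{where}\quad Q_A=\sum_{i\in A}Q_i .
\]
The operator $\nabla$ multiplies $e(n\xi)$ by $\prod_i(1-e(-Q_i\xi))$, so
$\nabla F_S=0$.

Let $r$ be the length of a return word of the prefix of $y$ of length $2m\ell$. Then
$r\asymp\ell$, by Lemma \ref{durand}(b). Put
\[
\Phi(n)=f(n+r)-f(n).
\]
By Lemma \ref{durand}(a), there is an integer $C=O(1)$ such that every subinterval
of $I$ of length $C\ell$ contains $2m\ell$ consecutive zeros of $\Phi$.

Let $J_1$ be the set of $n$ with $[n-2m\ell,n+r]\subset J$. For $n\in J_1$, the
integer $\nabla\Phi(n)$ is a signed sum of $2^{m+1}$ values of $f-F_S$, taken at
fixed shifts of $n$ that lie in $J$. Therefore \eqref{smooth} implies that
\begin{equation}\label{few}
\#\{n\in J_1:\nabla\Phi(n)\ne0\}\le\sum_{n\in J_1}|\nabla\Phi(n)|^2
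\ll\frac{XL^2}Y .
\end{equation}

We transfer this bound to $\Phi$ itself. Suppose that $[n-C\ell,n]\subset J_1$ and
$\Phi(n)\ne0$. Let $Z\subset[n-C\ell,n)$ be a block of $2m\ell$ consecutive zeros of
$\Phi$. If $\nabla\Phi(n)=0$, then $\Phi(n-Q_A)\ne0$ for some non-empty $A$. The
point $n-Q_A$ is not in $Z$, and it cannot lie to the left of $Z$ because
$Q_A\le2m\ell$. So it lies to the right of $Z$, and we may repeat the argument with
$n-Q_A$ in place of $n$ and the same block $Z$. Each step moves at least $\ell$ to
the left. After at most $C$ steps, we thus reach a point $n'\in J_1$ with
$\nabla\Phi(n')\ne0$. The difference $n-n'$ is a sum of at most $C$ of the numbers
$Q_A$, so it takes $O(1)$ values. By \eqref{few}, we conclude that
\[
\#\{n\in J_1:\Phi(n)\ne0\}\ll\ell+\frac{XL^2}Y\ll\frac{XL^2}Y .
\]

On the other hand, Lemma \ref{many} shows that this cardinality is
\[
\gg Xr^{\kappa-1}\gg XY^{(1+\kappa)(\kappa-1)}=XY^{\kappa^2-1}.
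\]
Hence $L^2\gg Y^{\kappa^2}$. Since $Y\gg N^{\theta/60000}$, it follows that
$\Delta_f(N)\ge N^c$ for some $c=c(f)>0$ and all large $N$. This completes the proof
of Theorem \ref{morphic}. \qed

\begin{thebibliography}{MRTTZ23}

\bibitem[AK23]{AK} B. Adamczewski and J. Konieczny,
\emph{Bracket words: a generalisation of Sturmian words arising from generalised
polynomials}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem[AS03]{AS} J.-P. Allouche and J. Shallit,
\emph{Automatic sequences: theory, applications, generalizations},
Cambridge University Press, 2003.

\bibitem[BCH14]{BCH} J. P. Bell, M. Coons and K. G. Hare,
\emph{The minimal growth of a $k$-regular sequence},
Bull. Aust. Math. Soc. \textbf{90} (2014), 195--203.

\bibitem[BCC10]{BCC} P. Borwein, S. K. K. Choi and M. Coons,
\emph{Completely multiplicative functions taking values in $\{-1,1\}$},
Trans. Amer. Math. Soc. \textbf{362} (2010), 6279--6291.

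\bibitem[Dav00]{Dav} H. Davenport,
\emph{Multiplicative number theory}, third edition, Springer, 2000.

\bibitem[Dur98]{Du1} F. Durand,
\emph{A characterization of substitutive sequences using return words},
Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[Dur13]{Du2} F. Durand,
\emph{Decidability of uniform recurrence of morphic sequences},
Internat. J. Found. Comput. Sci. \textbf{24} (2013), 123--146.

\bibitem[DHS99]{DHS} F. Durand, B. Host and C. Skau,
\emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups},
Ergodic Theory Dynam. Systems \textbf{19} (1999), 953--993.

\bibitem[Erd57]{Er} P. Erd\H{o}s,
\emph{Some unsolved problems}, Michigan Math. J. \textbf{4} (1957), 291--300.

\bibitem[EG80]{EG} P. Erd\H{o}s and R. L. Graham,
\emph{Old and new problems and results in combinatorial number theory},
Monogr. Enseign. Math. \textbf{28}, Geneva, 1980.

\bibitem[FI10]{FI} J. Friedlander and H. Iwaniec,
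\emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. \textbf{57}, 2010.

\bibitem[MRTTZ23]{MRTTZ} K. Matom\"aki, M. Radziwi{\l}{\l}, T. Tao,
J. Ter\"av\"ainen and T. Ziegler,
\emph{Higher uniformity of bounded multiplicative functions in short intervals on
average}, Ann. of Math. (2) \textbf{197} (2023), 739--857.

\bibitem[McN21]{Mc} R. McNamara,
\emph{Dynamical methods for the Sarnak and Chowla conjectures},
Ph.D. thesis, University of California, Los Angeles, 2021.

\bibitem[Mon78]{Mo} H. L. Montgomery,
\emph{The analytic principle of the large sieve},
Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem[Rot64]{Ro} K. F. Roth,
\emph{Remark concerning integer sequences}, Acta Arith. \textbf{9} (1964), 257--260.

\bibitem[Sch72]{Sch} W. M. Schmidt,
\emph{Irregularities of distribution, VII}, Acta Arith. \textbf{21} (1972), 45--50.

\bibitem[Tao16a]{T1} T. Tao,
\emph{The Erd\H{o}s discrepancy problem}, Discrete Anal. 2016, Paper No. 1.

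\bibitem[Tao16b]{T2} T. Tao,
\emph{The logarithmically averaged Chowla and Elliott conjectures for two-point
correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem[TW80]{TW} R. Tijdeman and G. Wagner,
\emph{A sequence has almost nowhere small discrepancy},
Monatsh. Math. \textbf{90} (1980), 315--329.

\end{thebibliography}

\end{document}
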